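\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pen}{\mathcal{P}}
\newcommand{\SU}{\mathrm{SU}(2)}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
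\DeclareMathOperator{\id}{id}

\begin{document}

\title{McKay correspondence on $\PP$ without tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov proved that every height function $h$ on the McKay graph of a finite
subgroup of $\SU$ gives a derived equivalence between equivariant sheaves on
$\PP$ and representations of a quiver $Q_h$, and that these equivalences are
related by reflection functors. We give a short proof of both statements which
uses no tilting theory, preprojective algebras, Serre duality or
classification of vector bundles.
\end{abstract}
\maketitle

\section*{Introduction}

Consider a finite group $G\subset\SU$ containing $-1$, its McKay graph $Q$,
and the category $\C$ of coherent sheaves on $\PP$ equivariant under
$G/\{\pm1\}$. A height function $h$ on $Q$ determines a quiver $Q_h$ and a
functor
$$
R\Phi_h\colon \D^b(\C)\to \D^b(\Rep Q_h).
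$$
The main results of Kirillov's paper \cite[Theorems 8.8, 8.9]{K} say that
$R\Phi_h$ is an equivalence, and that changing $h$ at one vertex composes it
with a derived reflection functor. They are reviewed and developed further in
\cite{Br,KT}.

Such equivalences have been obtained in two ways, both based on tilting.
\begin{enumerate}
\item Geigle and Lenzing \cite{GL} construct tilting sheaves on weighted
projective lines, a class of curves which includes the orbifold quotients of
$\PP$. Their construction is not phrased in terms of the McKay graph.

\item Kirillov attaches to each $h$ a vector bundle $T$. He describes
morphisms between bundles by the preprojective algebra, which gives $\End T$
and, with Serre duality, the vanishing of $\Ext^1(T,T)$. He uses the
classification of equivariant bundles to show that $T$ generates $\D^b(\C)$,
and then applies the tilting theorem of \cite{GL}. Compatibility with
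reflections is checked afterwards on generators.
\end{enumerate}

In this paper we deduce the equivalence from the compatibility with
reflections. That compatibility needs only the Euler sequence, and it reduces
the problem to the height function with values $0$ and $1$. For this function,
a representation of $Q_h$ is the same thing as an equivariant map
$A\otimes\OO(-1)\to B\otimes\OO$, and the inverse of $\Phi_h$ takes the
cokernel. The argument has the following features.
\begin{enumerate}
\item None of the three properties of $T$ has to be verified, and the tilting
theorem is not needed. No morphism space in a derived category is computed.
\item All isomorphisms of functors are read off from short exact sequences,
before passing to derived categories.
\item The prerequisites are Schur's lemma and complete reducibility, the basic
cohomology of coherent sheaves on $\PP$, and the construction of derived
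functors. We do not use that $Q$ is an affine Dynkin diagram.
\end{enumerate}

The ingredients are classical, and our contribution is only the route through
them. Theorem~\ref{t:pencils} is an equivariant, underived form of Beilinson's
theorem for $\PP$, proved with his resolution of the diagonal \cite{Be}; see
\cite{KN} for equivariant exceptional collections in general. The description
of representations of affine quivers by equivariant linear maps goes back to
Lusztig \cite{L}, and the spaces $A,B$ attached to a sheaf appear in
\cite[Example 8.7]{K}. Lemma~\ref{l:bgp} is due to
Bernstein--Gelfand--Ponomarev \cite{BGP} and Happel \cite{H}. The link between
the Euler sequence and reflections is Kirillov's. We include proofs of all
these facts in the form in which we use them.

\section{Basic setup}\label{s:basic}

All representations are complex and finite-dimensional. Let $V=\CC^2$, with
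basis $x,y$; the tensor $x\otimes y-y\otimes x$ is $G$-invariant. Let $X_i$,
$i\in I$, be the irreducible representations of $G$, and $d_i=\dim X_i$. A
representation is \emph{even} or \emph{odd} if $-1\in G$ acts on it by $1$ or
$-1$ respectively. We write $p_i\in\{0,1\}$ for the parity of $X_i$.

The graph $Q$ has vertex set $I$, and $i,j$ are joined by $\dim H_{ij}$ edges,
where
$$
H_{ij}=\Hom_G(X_j,X_i\otimes V).
$$
This number is symmetric because $V\simeq V^*$, and it vanishes if $p_i=p_j$.
Each edge gives two oriented edges $e\colon i\to j$ and $\bar e\colon j\to i$.
In a sum $\bigoplus_{e\colon i\to j}$, the vertex $i$ is fixed and $e$ runs
over all oriented edges starting at $i$. Thus
$X_i\otimes V\simeq\bigoplus_{e\colon i\to j}X_j$; in particular, no vertex is
isolated.

We recall how derived functors are constructed. Let $F\colon\A\to\B$ be a left
exact functor of abelian categories. Call a full additive subcategory
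$\A'\subset\A$ \emph{adapted} to $F$ if it is closed under quotients, every
object of $\A$ embeds in an object of $\A'$, and $F$ preserves short exact
sequences with terms in $\A'$. For a right exact functor the definition is
dual. In either case, $\D^b(\A)$ is obtained from the homotopy category of
bounded complexes in $\A'$ by inverting quasi-isomorphisms, and the derived
functor is $F$ applied termwise to such complexes
\cite[\S\S13.2--13.3]{KS}.

\begin{lemma}\label{l:formal}
Let $F\colon\A\to\B$ be left exact and $F'\colon\B\to\A$ right exact. If they
restrict to mutually inverse equivalences between adapted subcategories $\A'$
and $\B'$, then $RF$ and $LF'$ are mutually inverse equivalences of bounded
derived categories.
\end{lemma}
\begin{proof}
Apply the isomorphisms $F'F\simeq\id$ and $FF'\simeq\id$ termwise to bounded
complexes in $\A'$ and $\B'$.
\end{proof}

\section{Quiver $Q_h$ and its representations}

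\begin{definition}
A \emph{height function} is a collection of integers $h=(h_i)_{i\in I}$ with
$h_i\equiv p_i\pmod 2$ and $|h_i-h_j|=1$ for adjacent $i,j$. The arrows of the
quiver $Q_h$ are the oriented edges $i\to j$ with $h_j=h_i-1$.
\end{definition}

The parity $p$ is itself a height function, called \emph{standard}. If $i$ is
a sink of $Q_h$, adding $2$ to $h_i$ gives a height function $s_i^+h$ for
which $i$ is a source. The inverse operation, defined at any source, is
denoted $s_i^-$.

\begin{lemma}\label{l:flatten}
Every height function can be taken to $p$ by operations $s_i^\pm$.
\end{lemma}
\begin{proof}
If $\max h\ge2$, apply $s_i^-$ at a highest vertex; if $\min h\le-1$, apply
$s_i^+$ at a lowest one. Either step decreases $\sum|h_i-p_i|$. When neither
applies, $h=p$.
\end{proof}

Let $i$ be a sink of $Q_h$ and $h'=s_i^+h$. For $M\in\Rep Q_h$ and
$N\in\Rep Q_{h'}$, the arrows at $i$ combine into maps
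$$
\sigma_M\colon\bigoplus_{e\colon i\to j}M_j\to M_i,\qquad
\tau_N\colon N_i\to\bigoplus_{e\colon i\to j}N_j .
$$
The reflection functor $S_i^+\colon\Rep Q_h\to\Rep Q_{h'}$ replaces $\sigma_M$
by the inclusion of its kernel, and $S_i^-\colon\Rep Q_{h'}\to\Rep Q_h$
replaces $\tau_N$ by the projection to its cokernel. They are left and right
exact respectively. Let $\R^+$ consist of all $M$ with $\sigma_M$ surjective,
and $\R^-$ of all $N$ with $\tau_N$ injective.

\begin{lemma}\label{l:bgp}
The category $\R^\pm$ is adapted to $S_i^\pm$, and $RS_i^+$, $LS_i^-$ are
mutually inverse equivalences.
\end{lemma}
\begin{proof}
Clearly $\R^-$ is closed under subobjects, and $S_i^-$ is exact on it by the
snake lemma. The quiver has no oriented cycles, so there are enough
projectives. They lie in $\R^-$: an arrow acts on an indecomposable projective
by extending paths, hence injectively. The argument for $\R^+$ is dual. A
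surjection is the cokernel of its kernel and an injection is the kernel of its
cokernel, so $S_i^\pm$ are mutually inverse on $\R^\pm$, and
Lemma~\ref{l:formal} applies.
\end{proof}

\section{Equivariant sheaves}

Let $\PP=\Proj\CC[x,y]$, so that $\Gamma(\OO(1))=V$. We view $\C$ as the
category of $G$-equivariant coherent sheaves on which $-1$ acts trivially, and
write $X(n)=X\otimes\OO(n)$ for a representation $X$. For any equivariant
sheaf $\F$ we have the Euler sequence
\begin{equation}\label{e:euler}
0\to\F(-1)\xrightarrow{\ \iota\ }\F\otimes V\xrightarrow{\ \pi\ }\F(1)\to0,
\end{equation}
where $\iota(s)=xs\otimes y-ys\otimes x$ and $\pi(s\otimes v)=vs$. It is
equivariant and locally split.

An element of $H_{ij}$ is a matrix of linear forms, so it defines a morphism
$X_j(n)\to X_i(n+1)$ for every $n$. The next lemma only rewrites
\eqref{e:euler} in terms of edges. It is \cite[Theorem 5.1]{K}, with the
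choice of dual bases made explicit in the manner of \cite[\S3]{CBH}.

\begin{lemma}\label{l:ar}
There are bases $\{a_e\}$ of the spaces $H_{ij}$, indexed by the oriented
edges $e\colon i\to j$, such that for all $i,n$ the following sequence is
exact:
\begin{equation}\label{e:ar}
0\to X_i(n)\xrightarrow{(a_{\bar e})}\bigoplus_{e\colon i\to j}X_j(n+1)
\xrightarrow{(a_e)}X_i(n+2)\to0 .
\end{equation}
\end{lemma}
\begin{proof}
For $b=b'\otimes x+b''\otimes y\in H_{ji}$ put
$b^\flat(s\otimes x+t\otimes y)=b't-b''s$. This identifies $H_{ji}$ with
$\Hom_G(X_i\otimes V,X_j)$. Hence
$\langle b,a\rangle=\tr(b^\flat a)=\tr(b'a''-b''a')$ is a perfect pairing of
$H_{ji}$ with $H_{ij}$, and $\langle a,b\rangle=-\langle b,a\rangle$. Choose
the bases arbitrarily for odd $i$, and define the remaining ones by
$$
\langle a_{\bar f},a_e\rangle=(-1)^{p_i}d_id_j\,\delta_{ef},
\qquad e,f\colon i\to j .
$$
By antisymmetry, this formula then holds for $i$ of either parity.

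Fix $i$ and consider the isomorphism
$\alpha=(a_e)\colon\bigoplus_{e\colon i\to j}X_j\to X_i\otimes V$. By Schur's
lemma, $\beta=(a_{\bar e}^\flat)$ equals $(-1)^{p_i}d_i\,\alpha^{-1}$. The
maps in \eqref{e:ar} are $\beta\iota$ and $\pi\alpha$, so exactness follows
from \eqref{e:euler} for $\F=X_i(n+1)$.
\end{proof}

Fix such bases. Kirillov's left exact functor $\Phi_h\colon\C\to\Rep Q_h$ is
given by
$$
\Phi_h(\F)_i=\Hom_\C(X_i(h_i),\F)=\Hom_G\bigl(X_i,\Gamma(\F(-h_i))\bigr),
$$
with an arrow $e$ acting by $\varphi\mapsto\varphi\circ a_e$. (Any other bases
would give the same functor up to an automorphism of $\Rep Q_h$.) For
$m\in\Z$, put
$$
\C_m=\{\F\in\C\mid H^1(\F(-n))=0\text{ for all }n\le m\}.
$$

\begin{lemma}\label{l:adapted}
If $m\ge\max h$, then $\C_m$ is adapted to $\Phi_h$.
\end{lemma}
\begin{proof}
By the long exact sequence of cohomology and the vanishing of $H^2$, the
category $\C_m$ is closed under quotients and $\Phi_h$ is exact on it.
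Iterating $\iota$ embeds any $\F\in\C$ in $\F(N)\otimes V^{\otimes N}$, which
lies in $\C_m$ for $N\gg0$ by Serre's vanishing theorem.
\end{proof}

This defines $R\Phi_h$. Since the sheaves in $\C_m$ are acyclic, resolutions
by injective quasi-coherent sheaves give the same functor.

\section{The standard height function}

\begin{definition}
A \emph{pencil} is an equivariant morphism $\partial\colon A(-1)\to B(0)$,
where $A$ is an odd and $B$ an even representation of $G$. Morphisms of
pencils are commutative squares in $\C$; they are given by pairs of $G$-maps
$A\to A'$, $B\to B'$.
\end{definition}

Pencils are the same as representations of $Q_p$. Indeed, a pencil can be
written uniquely as
$$
\partial=y\,\mu(-\otimes x)-x\,\mu(-\otimes y),\qquad
\mu\in\Hom_G(A\otimes V,B).
$$
Decompose $A=\bigoplus_{i\text{ odd}}M_i\otimes X_i$ and
$B=\bigoplus_{j\text{ even}}M_j\otimes X_j$. The maps $a_e$ identify
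$A\otimes V$ with
$\bigoplus_{i\text{ odd}}\bigoplus_{e\colon i\to j}M_i\otimes X_j$. So, by
Schur's lemma, $\mu$ amounts to a linear map $M_i\to M_j$ for each arrow of
$Q_p$, and morphisms correspond in the same way.

Under this identification $\Phi_p(\F)$ has $A=\Gamma(\F(-1))$,
$B=\Gamma(\F)$, and $\mu$ is multiplication of sections. We denote this pencil
by $\partial_\F$. In the other direction, we have the right exact functor
$$
\Psi\colon\Rep Q_p\to\C,\qquad \Psi(\partial)=\coker\partial .
$$
Let $\Pen$ consist of the pencils which are injective as maps of sheaves.

\begin{theorem}\label{t:pencils}
The category $\Pen$ is adapted to $\Psi$, and $\Phi_p$, $\Psi$ restrict to
mutually inverse equivalences between $\C_1$ and $\Pen$.
\end{theorem}
\begin{proof}
Clearly $\Pen$ is closed under subobjects, and $\Psi$ is exact on it by the
snake lemma. Any pencil $(A,B,\mu)$ is a quotient of
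$(A,A\otimes V,\id)\oplus(0,B,0)$, which lies in $\Pen$ by \eqref{e:euler}.
Thus $\Pen$ is adapted.

Let $\F\in\C_1$. The diagonal $\Delta\subset\PP\times\PP$ has the invariant
equation $x\otimes y-y\otimes x=0$ and is flat over the first factor.
Multiplication by this equation therefore gives an equivariant exact sequence
$$
0\to\F(-1)\boxtimes\OO(-1)\to\F\boxtimes\OO\to\Delta_*\F\to0 .
$$
Push it forward to the second factor. As $H^1(\F(-1))=0$, we get an exact
sequence
\begin{equation}\label{e:resolution}
0\to\Gamma(\F(-1))\otimes\OO(-1)\xrightarrow{\ \partial_\F\ }
\Gamma(\F)\otimes\OO\xrightarrow{\ \mathrm{ev}\ }\F\to0 .
\end{equation}
Hence $\partial_\F\in\Pen$ and $\Psi(\partial_\F)\simeq\F$, naturally in $\F$.

Conversely, let $\partial\in\Pen$ have cokernel $\F$:
$$
0\to A(-1)\xrightarrow{\ \partial\ }B(0)\to\F\to0 .
$$
For $n\le1$, the space $H^1(\F(-n))$ is a quotient of $H^1(B(-n))=0$, so
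$\F\in\C_1$. Since $\OO(-1)$ has no cohomology, $B\to\Gamma(\F)$ is an
isomorphism. It identifies $B(0)\to\F$ with the map $\mathrm{ev}$ of
\eqref{e:resolution}, and so it identifies their kernels. Hence
$\partial\simeq\partial_\F$, naturally in $\partial$.
\end{proof}

\section{Equivalence of categories}

We can now prove Kirillov's two theorems, starting with the one on
reflections.

\begin{theorem}\label{t:reflection}
Let $i$ be a sink of $Q_h$ and $h'=s_i^+h$; equivalently, let $i$ be a source
of $Q_{h'}$ and $h=s_i^-h'$. Then there are isomorphisms of triangle functors
$$
RS_i^+\circ R\Phi_h\simeq R\Phi_{h'},\qquad
LS_i^-\circ R\Phi_{h'}\simeq R\Phi_h .
$$
\end{theorem}
\begin{proof}
Let $m=\max h'$ and $\F\in\C_m$. Apply $\Hom_\C(-,\F)$ to \eqref{e:ar} with
$n=h_i$. Since $H^1(\F(-h_i-2))=0$, we get an exact sequence
$$
0\to\Phi_{h'}(\F)_i\xrightarrow{\ \tau\ }
\bigoplus_{e\colon i\to j}\Phi_h(\F)_j
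\xrightarrow{\ \sigma\ }\Phi_h(\F)_i\to0 .
$$
Away from $i$ the two representations coincide. Thus $\Phi_h(\F)\in\R^+$ and
$S_i^+\Phi_h(\F)\simeq\Phi_{h'}(\F)$, naturally in $\F$. By
Lemmas~\ref{l:bgp} and~\ref{l:adapted}, both $RS_i^+\circ R\Phi_h$ and
$R\Phi_{h'}$ are then computed termwise on bounded complexes in $\C_m$, which
gives the first isomorphism. The second follows because $LS_i^-$ is inverse to
$RS_i^+$.
\end{proof}

\begin{theorem}\label{t:main}
Each of the functors $R\Phi_h\colon\D^b(\C)\to\D^b(\Rep Q_h)$ is an
equivalence of triangulated categories.
\end{theorem}
\begin{proof}
For $h=p$, this follows from Theorem~\ref{t:pencils} and
Lemmas~\ref{l:adapted} and~\ref{l:formal}. By Lemma~\ref{l:flatten} and
Theorem~\ref{t:reflection}, every other $R\Phi_h$ is the composition of
$R\Phi_p$ with functors $RS_i^+$, $LS_i^-$, and these are equivalences by
Lemma~\ref{l:bgp}.
\end{proof}

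\begin{corollary}
Suppose that $s_{i_1}^+\dots s_{i_r}^+h=h+2$. Then $R\Phi_h$ identifies the
twist $\F\mapsto\F(-2)$ with the Coxeter functor
$RS_{i_1}^+\dots RS_{i_r}^+$.
\end{corollary}
\begin{proof}
We have $Q_{h+2}=Q_h$ and $\Phi_{h+2}(\F)=\Phi_h(\F(-2))$. Apply
Theorem~\ref{t:reflection}.
\end{proof}

\begin{remark}\label{r:inverse}
The inverse $L\Psi$ of $R\Phi_p$ requires no resolutions. Regard a pencil as a
complex of sheaves in degrees $-1,0$. Then $L\Psi$ sends a complex of pencils
to its total complex. Indeed, this operation preserves quasi-isomorphisms, and
on complexes in $\Pen$ its natural map to $\Psi$ is a quasi-isomorphism.
\end{remark}

\section{Example: cyclic groups}

Let $G=\Z_{2k}$. Number its characters by $i\in\Z_{2k}$ so that $x$ spans
$X_1$ and $y$ spans $X_{-1}$, and take $x,y$ as the maps $a_e$ at the odd
vertices. A representation of $Q_p$ consists of maps
$u_i\colon M_i\to M_{i+1}$ and $v_i\colon M_i\to M_{i-1}$ for odd $i$. By
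Remark~\ref{r:inverse}, the corresponding object of $\D^b(\C)$ is
$$
\bigoplus_{i\text{ odd}}M_i\otimes X_i(-1)\xrightarrow{\ yu-xv\ }
\bigoplus_{j\text{ even}}M_j\otimes X_j(0).
$$
In particular, the simple representations correspond to $X_j(0)$ for even $j$
and to $X_i(-1)[1]$ for odd $i$.

If all $M_i=\CC$ and all $u_i,v_i$ are nonzero, the determinant of this map is
$\pm(y^k\prod u_i-x^k\prod v_i)$. It has $k$ simple zeros, which form a free
orbit of $G/\{\pm1\}$, and the complex is a resolution of the structure sheaf
of that orbit. This recovers the description of the imaginary root
$(1,\dots,1)$ in \cite[Section 9]{K}.

\end{document}
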